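\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathscr D}
\newcommand{\K}{\mathfrak K}
\newcommand{\ve}{\varepsilon}
\newcommand{\un}{\underline}
\newcommand{\wh}{\widehat}
\newcommand{\NUH}{{\rm NUH}_\chi}
\newcommand{\defn}[1]{\medskip\noindent{\sc #1:}}

\begin{document}

\title[A short proof of symbolic dynamics for surface maps]
{A short proof of the existence of symbolic dynamics for surface maps with discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Billiards, shadowing, Bowen relation, symbolic dynamics.}

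\begin{abstract}
Lima and Matheus proved that a surface map with discontinuities, whose derivative may blow up
polynomially near them, has a H\"older continuous and finite-to-one coding by a countable Markov shift
that captures all adapted $\chi$--hyperbolic measures. We give a short, self-contained proof of this
theorem. It uses no invariant manifolds, graph transforms or Markov partitions. One estimate for a Green
operator gives shadowing, H\"older continuity and the inverse theorem, and a combinatorial
selection rule makes the coding finite-to-one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A point mass bouncing elastically in a planar table defines a map of a surface, the billiard map.
Corners and grazing collisions make this map discontinuous and its derivative unbounded, and for tables
such as the stadium its hyperbolicity is not uniform. Lima and Matheus \cite{LM} showed that such maps
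can nevertheless be coded by countable Markov shifts, and deduced that they have exponentially many periodic
orbits. These applications come from one general result, \cite[Thm.~1.3]{LM}, which
extends Sarig's theorem for surface diffeomorphisms \cite{Sarig}. Our purpose is to give a short proof of that result.
Apart from textbook facts, the proof quotes only the Oseledets theorem.

\medskip
We begin with the setting. Let $M$ be a smooth Riemannian surface of diameter less than one. It need not be compact,
and it may have a boundary. Let $\D^\pm\subset M$ be closed, and let $f:M\setminus\D^+\to M$ and
$f^{-1}:M\setminus\D^-\to M$ be mutually inverse maps, each a diffeomorphism onto its image.
Write $\D=\D^+\cup\D^-$.\footnote{If $\D$ is empty, read $d(\cdot,\D)$ as a constant in $(0,1)$.}
We assume that there are constants $a,\K>1$ and $0<\beta<1$ for which the four conditions below hold
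for all $z,z'\in M\setminus\D$. In them $r_z:=d(z,\D)^a$ and $U_z:=B(z,r_z)$. For $y\in U_z$, the map $P_{y,z}:T_yM\to T_zM$
is parallel transport along the radial geodesic, and $P_{z,y}$ is its inverse.

\defn{Assumptions on $M$}
\begin{enumerate}
\item[(H1)] $\exp_z$ is a diffeomorphism from $\{v\in T_zM:|v|<r_z\}$ onto $U_z$, and both it and its inverse are $\K$--Lipschitz.
\item[(H2)] On these domains, the maps $v\mapsto P_{\exp_z(v),z}\circ d(\exp_z)_v$ and
$y\mapsto d(\exp_z^{-1})_y\circ P_{z,y}$ are $\K r_z^{-1}$--Lipschitz.
\end{enumerate}

\defn{Assumptions on $f$}
\begin{enumerate}
\item[(H3)] $\|d(f^{\pm1})_y\|\le r_z^{-1}$ for all $y\in U_z$.
\item[(H4)] The map $y\mapsto P_{f(y),z'}\circ df_y\circ P_{z,y}$ is $\beta$--H\"older with constant $\K$ on $U_z\cap f^{-1}(U_{z'})$.
\end{enumerate}

\medskip
These conditions are special cases of the assumptions (A1)--(A6) of \cite{LM}; see Appendix A.

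\defn{The measures} An $f$--invariant probability measure $\mu$ is {\em $f$--adapted} if
$\log d(\cdot,\D)\in L^1(\mu)$. Given $\chi>0$, it is {\em $\chi$--hyperbolic} if at almost every point
the two Lyapunov exponents lie on opposite sides of the interval $[-\chi,\chi]$.

\begin{theorem}[Lima--Matheus]\label{Thm-main}
Assume {\rm (H1)--(H4)} and let $\chi>0$. There are a topological Markov shift $(\wh\Sigma,\sigma)$ and
a H\"older continuous map $\wh\pi:\wh\Sigma\to M$ such that:
\begin{enumerate}[{\rm (1)}]
\item $\wh\pi\circ\sigma=f\circ\wh\pi$.
\item Every $f$--adapted $\chi$--hyperbolic measure gives full measure to $\wh\pi[\wh\Sigma^\#]$.
\item The restriction of $\wh\pi$ to $\wh\Sigma^\#$ is finite-to-one.
\end{enumerate}
\end{theorem}

Markov shifts and their recurrent sets $\wh\Sigma^\#$ are defined in Section \ref{Sec-prelim}.
As in \cite{LM}, the shift we obtain is locally compact (Remark \ref{Rmk-compact}).
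The proof in \cite{LM} also produces a Markov partition along the way. This is not part of the statement,
and our proof does not construct one.

\subsection{Related literature}

\defn{Sarig's method} Building on Bowen's construction in the uniformly hyperbolic case \cite{Bowen-LNM} and on Katok's
shadowing lemma \cite{Katok}, Sarig \cite{Sarig} introduced the following scheme. One defines pseudo-orbits of overlapping Pesin charts and
shadows them by graph transforms. One then proves an inverse theorem, which compares all the parameters of two
pseudo-orbits with the same shadow. Finally one refines the resulting cover into a Markov partition.
The proof in \cite{LM} adapts this scheme, and refers to \cite{Sarig,LS} for many of its steps.
To our knowledge, all later proofs of theorems of this kind follow the scheme too, among them
those in higher dimension \cite{BO,ALP} and the recent ones for singular flows \cite{LL,BCLLY}. See \cite{Lima} for a survey.

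We keep three of Sarig's ideas: passing through an infinite-to-one coding, using a pair of one-sided size parameters
that obey a greedy recursion, and using recurrence to show that these parameters are nearly determined by the coded point.
Our formulas for the size parameters are modelled on those of \cite{LM}, and our Lyapunov frames are an $\ell^1$ variant of Pesin's.

\defn{Green operators} Proving shadowing by inverting a linear difference operator is a classical
technique, which goes back to Perron; see \cite{Palmer}. So is the perturbation argument for exponential dichotomies by a Neumann
series \cite{Coppel}. In the non-uniform setting this viewpoint is used in \cite{DS,BDV}.
What seems to be new here is that a weighted $\ell^1$ norm of the Green function is stable
under perturbation with no loss in the rate $\chi$, and that this yields the inverse theorem.

\defn{Bowen relations} The property of codings used in Section \ref{Sec-symbolic} was observed by Bowen
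\cite{Bowen-CBMS} and abstracted by Boyle and Buzzi \cite{BB}. For finite alphabets it leads to Fried's
finitely presented systems, whose finite-to-one codings come from Markov partitions \cite{Fried}.
Buzzi \cite{Buzzi} turns a {\em finite-to-one} coding with this property into an injective one.
Our Proposition \ref{Prop-selection} starts from an infinite-to-one coding. It borrows from automata theory
the subset construction \cite{LindMarcus} and the selection of lexicographically least paths \cite{Eilenberg,SdS}, and it ends with the
diamond argument of Bowen and Marcus \cite{Bowen-CBMS}, in the form used in \cite{LS}. We have not seen the proposition itself stated elsewhere.

\subsection{Methodology}

There are four steps.
\begin{enumerate}[(1)]
\item We cut the set of hyperbolic points into countably many small pieces, and allow a transition between two pieces
whenever some point makes it. This defines a Markov shift $\Sigma$. No overlap conditions are needed.
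\item Along each path of $\Sigma$, the map $f$ is close to a sequence of matrices that are exactly diagonal in the Lyapunov frames.
The Green operator of this sequence is explicit, and a telescoping sum bounds it in every weighted $\ell^1$ norm
whose weight varies at rate at most $\chi$.
\item The weight $e^{-\chi|n|}$ gives shadowing and H\"older continuity, in place of the graph transform method.
The weight $e^{\chi|n|}$ gives the inverse theorem, in place of the distortion estimates and the improvement lemma.
Only one parameter has to be compared, and only up to a bounded factor.
\item Among the codes of a point we keep those that always move to the least possible symbol.
Attaching a finite set to each symbol turns this into a Markov rule. This replaces the Bowen--Sina{\u\i} refinement
and the analysis of the Markov partition.
\end{enumerate}

\subsection{Preliminaries}\label{Sec-prelim}

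\defn{Topological Markov shift} Given a directed graph with countably many vertices, called {\em symbols}, let $\Sigma$ be
the set of its bi-infinite paths $\un v=(v_n)_{n\in\Z}$. It carries the left shift $\sigma$ and the metric
$d(\un v,\un v')=e^{-\min\{|n|:v_n\ne v'_n\}}$. The {\em recurrent set} $\Sigma^\#$ consists of the paths in which some symbol
occurs at infinitely many positive times and some symbol occurs at infinitely many negative times.

\medskip
On $\R^2$ we write $|\cdot|$ for the Euclidean norm, $|\cdot|_1$ for the $\ell^1$ norm, $e_1,e_2$ for the standard basis,
and $B[r]$ for the closed Euclidean ball of radius $r$ about $0$. Put $\delta(x):=\frac12d(x,\D)\le\frac12$.
We fix $\chi>0$ and set
\[
\ve:=\frac\chi4,\qquad \eta:=\Big(2e^{\chi}\sum_{k\in\Z}e^{-\chi|k|/2}\Big)^{-1},\qquad\text{so that }\ \eta e^\chi\le\tfrac12 .
\]
The construction has one free parameter $\tau>0$. Every statement below is made for all sufficiently small $\tau$.
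The constants implied by $O(\cdot)$ and by $\asymp$ (equality up to a bounded factor) depend only on $a,\K,\beta,\chi$.
In particular they do not depend on $\tau$.

\section{Linear Pesin theory}

\subsection{Charts}

Choose a countable Borel partition $\{W_i\}$ of $M\setminus\D$ and points $z_i\in W_i$ such that
$W_i\subset B(z_i,r_{z_i}/2)$ and each compact subset of $M\setminus\D$ meets only finitely many $W_i$.
To do so, exhaust $M\setminus \D$ by compact sets, each inside the interior of the next, and cut each successive difference into finitely many small pieces.
Identify each $T_{z_i}M$ isometrically with $\R^2$.

\defn{The chart $\psi_x$} For $x\in W_i$, let $p(x):=\exp_{z_i}^{-1}(x)\in\R^2$ and
$\psi_x(\xi):=\exp_{z_i}(p(x)+\xi)$.

\medskip
Thus $\psi_x$ is a $\K$--bi-Lipschitz diffeomorphism onto $U_{z_i}$ with $\psi_x(0)=x$, and the charts of two points of $W_i$ differ by a translation.
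We have $d(z_i,\D)\ge\frac23d(x,\D)$, so $r_{z_i}\ge\delta(x)^a$. Hence the domain and the image of $\psi_x$ contain
the open balls of radius $\delta(x)^a/2$ about $0$ and $x$ respectively.

\begin{lemma}\label{Lemma-chart}
There is $c>a+1$, depending only on $a$ and $\K$, with the following property. If $x,f(x)\notin\D$ and
$\rho=\min\{\delta(x),\delta(f(x))\}$, then $F_x:=\psi_{f(x)}^{-1}\circ f\circ\psi_x$ is defined on $B[\rho^c]$.
On this ball, the norm and the $\beta$--H\"older constant of $dF_x$ are at most $\rho^{-c}$.
\end{lemma}

\begin{proof}
Let $z,z'$ be the points $z_i$ attached to $x,f(x)$, so that $r_z,r_{z'}\ge\rho^a$. By (H1) and (H3), $f\circ\psi_x$ is
$\K\rho^{-a}$--Lipschitz. Since $\rho\le\frac12$, it maps $B[\rho^c]$ into $U_{z'}$ when $c$ is large. With $y=\psi_x(\xi)$,
\[
d(F_x)_\xi=\big[d(\exp_{z'}^{-1})_{f(y)}P_{z',f(y)}\big]\,\big[P_{f(y),z'}\,df_y\,P_{z,y}\big]\,\big[P_{y,z}\,d(\exp_z)_{p(x)+\xi}\big].
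\]
The three factors have norms at most $\K$, $\rho^{-a}$ and $\K$. By (H2) and (H4), their $\beta$--H\"older constants as functions of $\xi$ are
at most $\K^2\rho^{-2a}$, $\K^2$ and $\K\rho^{-a}$. Both bounds follow for $c$ large.
\end{proof}

\subsection{Oseledets--Pesin reduction}

Let $A_x:=d(F_x)_0$. The cocycle it generates is $A^n_x=d(\psi_{f^n(x)})_0^{-1}\circ df^n_x\circ d(\psi_x)_0$, $n\in\Z$.
It has the same Lyapunov exponents as $df$, because the charts are $\K$--bi-Lipschitz.

\defn{The set $\NUH$} It consists of the points $x$ whose full orbit is defined and avoids $\D$, and for which there are
unit vectors $e^s_x,e^u_x\in\R^2$ and numbers $\chi^s<-\chi$ and $\chi^u>\chi$ such that, as $n\to\pm\infty$,
\[
\tfrac1n\log|A^n_xe^{s/u}_x|\to\chi^{s/u},\quad
\tfrac1n\log|\sin\angle(A^n_xe^s_x,A^n_xe^u_x)|\to0,\quad
\tfrac1n\log\delta(f^n(x))\to0 .
\]

This set is $f$--invariant. The lines $\R e^s_x$ and $\R e^u_x$ consist of the vectors with bounded forward, respectively backward, orbit.
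So they are unique and invariant. We fix the signs by taking both vectors with argument in $[0,\pi)$.

\begin{lemma}\label{Lemma-full}
If $\mu$ is $f$--adapted and $\chi$--hyperbolic, then $\mu[\NUH]=1$, and $e^s_x,e^u_x$ are $\mu$--measurable functions of $x$.
\end{lemma}

\begin{proof}
Since $\log\delta\in L^1(\mu)$, almost every orbit avoids $\D$, and the third limit follows from the Birkhoff theorem.
By (H3), $\log^+\|A_x^{\pm1}\|\in L^1(\mu)$. Under this condition the two-sided Oseledets theorem \cite[Ch.~4]{Viana} states that,
at almost every point where the two exponents $\chi^s,\chi^u$ differ, there are measurable directions for which the first two limits hold.
\end{proof}

\defn{The frame $C(x)$ and the number $N(x)$} For $x\in\NUH$, let
\[
s(x):=\sum_{n\ge0}e^{\chi n}|A^n_xe^s_x|,\qquad u(x):=\sum_{n\ge0}e^{\chi n}|A^{-n}_xe^u_x| .
\]
Let $C(x)$ be the matrix with columns $e^s_x/s(x)$ and $e^u_x/u(x)$, and let
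\[
N(x):=\max_{|w|=1}|C(x)^{-1}w|_1 .
\]
Taking $w=e^s_x$ and $w=e^u_x$ shows that $1<s(x),u(x)\le N(x)$.

\begin{lemma}\label{Lemma-reduction}
Let $x\in\NUH$.
\begin{enumerate}[{\rm (1)}]
\item $\Lambda_x:=C(f(x))^{-1}A_xC(x)$ is diagonal, and its entries $\lambda_1,\lambda_2$ satisfy
\[
|\lambda_1|=e^{-\chi}\Big(1-\frac1{s(x)}\Big),\qquad |\lambda_2|^{-1}=e^{-\chi}\Big(1-\frac1{u(f(x))}\Big).
\]
\item $\frac1k\log N(f^k(x))\to0$ as $k\to\pm\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two lines are invariant, so $\Lambda_x$ is diagonal with $|\lambda_1|=|A_xe^s_x|\,s(f(x))/s(x)$ and
$|\lambda_2|=|A_xe^u_x|\,u(f(x))/u(x)$. Now use the identities
\[
s(x)=1+e^\chi|A_xe^s_x|\,s(f(x)),\qquad u(f(x))=1+e^\chi|A_xe^u_x|^{-1}u(x).
\]

(2) Let $0<\gamma<-\chi^s-\chi$. There is $R>0$ such that $\big|\log|A^n_xe^s_x|-n\chi^s\big|\le R+\gamma|n|$ for all $n\in\Z$. Hence
\[
s(f^k(x))=\sum_{n\ge0}e^{\chi n}\frac{|A^{k+n}_xe^s_x|}{|A^k_xe^s_x|}\le e^{2R+2\gamma|k|}\sum_{n\ge0}e^{(\chi+\chi^s+\gamma)n}.
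\]
As $\gamma$ is arbitrarily small, $s$ is subexponential along the orbit. The same argument applies to $u$.
Finally, $1\le N\le(s+u)/|\sin\angle(e^s,e^u)|$.
\end{proof}

\subsection{The size parameters}

Let $I:=\{e^{-\ve n}:n\in\Z\}$.

\defn{Parameters $Q,q^s,q^u,q$} For $x\in\NUH$, let $Q(x)$ be the largest element of $I$ that does not exceed
$\tau\big(N(x)\delta(x)^{-c}\big)^{-4/\beta}$. Define
\[
q^s(x):=\min_{n\ge0}e^{\ve n}Q(f^n(x)),\quad q^u(x):=\min_{n\ge0}e^{\ve n}Q(f^{-n}(x)),\quad q:=\min\{q^s,q^u\}.
\]

The minima exist because $Q$ is subexponential along the orbit. All four parameters lie in $I\cap(0,\tau]$.
Directly from the definitions,
\begin{equation}\label{eq-greedy}
q^s(x)=\min\{Q(x),e^\ve q^s(f(x))\},\qquad q^u(f(x))=\min\{Q(f(x)),e^\ve q^u(x)\},
\end{equation}
and $e^{-\ve}\le q(f(x))/q(x)\le e^\ve$. Since $q(x)\le Q(x)$, $q(x)\le e^\ve Q(f(x))$ and $\tau\le e^{-\ve}$, we also have
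\begin{equation}\label{eq-bounds}
N(x),\ N(f(x)),\ \delta(x)^{-c},\ \delta(f(x))^{-c}\ \le\ q(x)^{-\beta/4}.
\end{equation}
In particular $q(x)\le\delta(x)^c$. So the closed ball $\overline B(x,q(x))$ lies in the image of $\psi_x$, it is a compact subset of
$M\setminus\D$ by (H1), and $\delta\asymp\delta(x)$ on it.

\section{Coarse graining}

\defn{The alphabet $\mathscr A$} Declare two points of $\NUH$ equivalent when:
\begin{enumerate}[$\circ$]
\item They lie in the same $W_i$.
\item They have the same values of $Q$, $q^s$ and $q^u$, hence of $q$.
\item The six entries of $(p,C)\in\R^2\times\R^4$, divided by $q^3$, have the same integer parts at the two points.
\end{enumerate}
Let $\mathscr A$ be the countable set of equivalence classes. For $v\in\mathscr A$, write $Q(v)$, $q^s(v)$, $q^u(v)$, $q(v)$ for the common values on $v$.

\begin{lemma}\label{Lemma-alphabet}\leavevmode
\begin{enumerate}[{\rm (1)}]
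\item If $x,x'\in v$, then $|p(x)-p(x')|$ and $\|C(x)-C(x')\|$ are at most $2q(v)^3$. Moreover
$d(x,x')\le2\K q(v)^3$ and $\frac12\le u(x)/u(x')\le2$.
\item For each $x\in\NUH$ and $t>0$, only finitely many $v\in\mathscr A$ with $q(v)\ge t$ meet $\overline B(x,q(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only the last claim needs an argument. The numbers $1/u(x)$ and $1/u(x')$ are the lengths of the second columns, so they differ by at most $2q(v)^3$.
By \eqref{eq-bounds}, both are at least $q(v)^{\beta/4}\ge4q(v)^3$.

(2) The ball is compact, so it meets finitely many $W_i$. The parameters $Q,q^s,q^u$ lie in the finite set $I\cap[t,\tau]$,
and the entries of $(p,C)$ lie in $[-1,1]$.
\end{proof}

\defn{The shift $\Sigma$} Draw an edge $v\to v'$ when $f(v)\cap v'\ne\emptyset$. Let $\Sigma$ be the Markov shift of this graph.

\medskip
Given $\un v\in\Sigma$, choose points $x_n\in v_n$ with $f(x_n)\in v_{n+1}$. We use the following notation until the end of
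Section \ref{Sec-inverse}:
\[
q_n:=q(v_n),\quad N_n:=N(x_n),\quad C_n:=C(x_n),\quad \Phi_n:=\psi_{x_{n+1}}^{-1}\circ f\circ\psi_{x_n}.
\]
Note that $e^{-\ve}\le q_{n+1}/q_n\le e^\ve$. We compare $\Phi_n$ with the matrix
\[
\bar A_n:=C_{n+1}\Lambda_{x_n}C_n^{-1}=C_{n+1}C(f(x_n))^{-1}A_{x_n},
\]
and we put $h_n:=\Phi_n-\bar A_n$.

\begin{lemma}\label{Lemma-error}
The map $\Phi_n$ is defined on $B[\K q_n]$, and:
\begin{enumerate}[{\rm (1)}]
\item $2N_{n+1}\|dh_n\|\le\eta$ on $B[\K q_n]$.
\item $2N_{n+1}|h_n(0)|\le\eta q_n^2$.
\item $N_{n+1}\|\bar A_n\|=O(q_n^{-\beta/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points $f(x_n)$ and $x_{n+1}$ lie in the same $W_i$, so $\Phi_n=F_{x_n}+p(f(x_n))-p(x_{n+1})$.
By Lemma \ref{Lemma-chart} and \eqref{eq-bounds}, $F_{x_n}$ is defined on $B[q_n^{\beta/4}]\supset B[\K q_n]$.
On the smaller ball,
\[
\|A_{x_n}\|\le q_n^{-\beta/4},\qquad \|dF_{x_n}-A_{x_n}\|\le q_n^{-\beta/4}(\K q_n)^\beta=O(q_n^{3\beta/4}).
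\]
By Lemma \ref{Lemma-alphabet}(1), $|h_n(0)|=O(q_n^3)$ and
\[
\|\bar A_n-A_{x_n}\|\le\|C_{n+1}-C(f(x_n))\|\,N(f(x_n))\,\|A_{x_n}\|=O(q_n^{3-\beta/2}).
\]
Since $N_{n+1}=O(q_n^{-\beta/4})$, we get (3), and the left sides of (1) and (2) are $O(q_n^{\beta/2})$ and $O(q_n^{3-\beta/4})$.
This proves (1) and (2), because $q_n\le\tau$.
\end{proof}

\section{The Green operator and shadowing}

\subsection{The Green operator}

Fix $\un v\in\Sigma$. On sequences $\xi=(\xi_n)_{n\in\Z}$ in $\R^2$, define
\[
(L\xi)_n:=\xi_n-\bar A_{n-1}\xi_{n-1}.
\]
Let $\bar A_{n,k}:=\bar A_{n-1}\cdots\bar A_k$ for $n>k$, $\bar A_{k,k}:={\rm Id}$, and $\bar A_{n,k}:=\bar A_{k,n}^{-1}$ for $n<k$.

\defn{The Green function} Given $k\in\Z$ and $w\in\R^2$, write $C_k^{-1}w=(w^s,w^u)$ and define
\[
g^{k,w}_n:=\begin{cases}\ \ w^s\,\bar A_{n,k}C_ke_1,&n\ge k,\\ -w^u\,\bar A_{n,k}C_ke_2,&n<k,\end{cases}
\qquad\qquad \Gamma_k(w):=\sum_{n\in\Z}e^{\chi|n-k|}|g^{k,w}_n| .
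\]
The sequence $Lg^{k,w}$ equals $w$ at position $k$ and vanishes elsewhere.

\begin{lemma}\label{Lemma-Green}
We have $\Gamma_k(w)\le2N_k|w|$. If $\un v\in\Sigma^\#$, then also $\max_{|w|=1}\Gamma_k(w)\ge N_k/5$.
\end{lemma}

\begin{proof}
Put $t_n:=1/s(x_n)$ and $t'_n:=1/u(f(x_{n-1}))$. By Lemma \ref{Lemma-reduction}(1), for $j\ge0$,
\begin{align*}
e^{\chi j}|\bar A_{k+j,k}C_ke_1|&=t_{k+j}\prod_{0\le i<j}(1-t_{k+i}),\\
e^{\chi j}|\bar A_{k-j,k}C_ke_2|&=\frac1{u(x_{k-j})}\prod_{0\le i<j}(1-t'_{k-i}).
\end{align*}
Let $S$ and $S'$ be the sums of these two expressions over $j\ge0$. By Lemma \ref{Lemma-alphabet}(1), $1/u(x_n)$ is within a factor $2$ of $t'_n$.
For any numbers $b_j\in(0,1)$ we have the telescoping identity
\[
\sum_{j\ge0}b_j\prod_{0\le i<j}(1-b_i)=1-\prod_{i\ge0}(1-b_i).
\]
Hence $S\le1$ and $S'\le2$. The first claim follows, since
\[
\Gamma_k(w)=|w^s|\,S+|w^u|\,\big(S'-|C_ke_2|\big).
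\]

Now let $\un v\in\Sigma^\#$. By \eqref{eq-bounds}, $t_n,t'_n\ge q_n^{\beta/4}$, and in each direction of time $q_n$ takes some value infinitely often.
So the infinite products vanish, which gives $S=1$ and $S'\ge\frac12$. If $|w|=1$, then $|w^u|\,|C_ke_2|\le1+|w^s|$.
Therefore $\Gamma_k(w)\ge|w^s|$ and $\Gamma_k(w)\ge\frac12|w^u|-1$, and so $|w^s|+|w^u|\le3\Gamma_k(w)+2$.
Take the maximum over $|w|=1$, and use that $\Gamma_k(e^s_{x_k})=s(x_k)>1$.
\end{proof}

\defn{Weights} A {\em weight} is a positive sequence $\omega$ with $e^{-\chi}\le\omega_{n+1}/\omega_n\le e^\chi$ for all $n$.
We write $\|\xi\|_\omega:=\sum_n\omega_n|\xi_n|\in[0,\infty]$.

\begin{proposition}\label{Prop-Green}
If $\sup_kN_k|\theta_k|<\infty$, then the equation $L\xi=\theta$ has a unique bounded solution $G\theta$. For every weight $\omega$,
\begin{equation}\label{eq-Green}
\|G\theta\|_\omega\le\sum_k2\omega_kN_k|\theta_k| .
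\end{equation}
In particular, for any sequence $\zeta$,
\begin{equation}\label{eq-half}
2N_k|\theta_k|\le\eta|\zeta_{k-1}|\ \text{ for all }k\quad\Longrightarrow\quad\|G\theta\|_\omega\le\tfrac12\|\zeta\|_\omega .
\end{equation}
\end{proposition}

\begin{proof}
Let $G\theta:=\sum_kg^{k,\theta_k}$. By Lemma \ref{Lemma-Green}, $|g_n^{k,\theta_k}|\le2e^{-\chi|n-k|}N_k|\theta_k|$.
So the series converges in each coordinate, and its sum is a bounded solution. Since $\omega_n\le\omega_ke^{\chi|n-k|}$, we have
$\|g^{k,\theta_k}\|_\omega\le\omega_k\Gamma_k(\theta_k)$, which gives \eqref{eq-Green}. Then \eqref{eq-half} follows from $\eta e^\chi\le\frac12$.

For uniqueness, let $\xi$ be bounded with $L\xi=0$, and write $C_n^{-1}\xi_n=(\xi^s_n,\xi^u_n)$. For $n\ge0$,
Lemma \ref{Lemma-reduction}(1) gives $|\xi^u_n|\ge e^{\chi n}|\xi^u_0|$ and $|\xi^s_{-n}|\ge e^{\chi n}|\xi^s_0|$.
On the other hand $|\xi^s_n|+|\xi^u_n|\le N_n|\xi_n|$ for all $n\in\Z$, and $N_n\le q_n^{-1}\le q_0^{-1}e^{\ve|n|}$.
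As $\ve<\chi$, we conclude that $\xi_0=0$, hence $\xi=0$.
\end{proof}

\subsection{Shadowing}

For $y\in M$ and $v\in\mathscr A$, let $\bar d(y,v):=\sup_{x\in v}d(y,x)$.

\begin{proposition}\label{Prop-shadow}
Let $\un v\in\Sigma$.
\begin{enumerate}[{\rm (1)}]
\item {\sc Existence:} There is $y\in M$ with $\bar d(f^n(y),v_n)\le2\K q_n^2$ for all $n\in\Z$.
\item {\sc Expansivity:} Let $J\ge0$. If $\bar d(f^n(y),v_n)\le q_n$ and $\bar d(f^n(y'),v_n)\le q_n$ for all $|n|\le J$,
then $d(y,y')\le4\K e^{-\chi J}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $h(\xi)_n:=h_{n-1}(\xi_{n-1})$. The points $\psi_{x_n}(\xi_n)$ form an orbit of $f$ exactly when $L\xi=h(\xi)$.
Let $\omega_n:=e^{-\chi|n|}$.

\medskip\noindent
(1) The set $X:=\{\xi:|\xi_n|\le q_n^2\text{ for all }n\}$ is complete for the norm $\|\cdot\|_\omega$.
If $\xi\in X$, then $2N_k|h(\xi)_k|\le2\eta q_{k-1}^2$ by Lemma \ref{Lemma-error}. Also
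$q_{k-1}^2\le e^{\chi(|k-j|+1)/2}q_j^2$ for all $j$. Applying \eqref{eq-Green} with the weight $n\mapsto e^{-\chi|n-j|}$, we get
\[
|(Gh(\xi))_j|\le2\eta e^{\chi/2}q_j^2\sum_ke^{-\chi|k-j|/2}\le q_j^2 .
\]
So $G\circ h$ maps $X$ into itself. By Lemma \ref{Lemma-error}(1) and \eqref{eq-half}, it contracts distances by the factor $\frac12$.
Its fixed point $\xi$ gives an orbit $f^n(y)=\psi_{x_n}(\xi_n)$, and
$\bar d(f^n(y),v_n)\le\K q_n^2+2\K q_n^3\le2\K q_n^2$.

\medskip\noindent
(2) For $|n|\le J$, the coordinates $\xi_n,\xi'_n$ of $f^n(y),f^n(y')$ in the chart $\psi_{x_n}$ lie in $B[\K q_n]$.
Put $\zeta_n:=\xi_n-\xi'_n$ for $|n|\le J$ and $\zeta_n:=0$ otherwise. The sequence $\theta:=L\zeta$ vanishes outside $[-J,J+1]$, and:
\begin{enumerate}[$\circ$]
\item For $-J<k\le J$ we have $\theta_k=h_{k-1}(\xi_{k-1})-h_{k-1}(\xi'_{k-1})$, so $2N_k|\theta_k|\le\eta|\zeta_{k-1}|$.
\item $\theta_{-J}=\zeta_{-J}$ and $\theta_{J+1}=-\bar A_J\zeta_J$. By \eqref{eq-bounds} and Lemma \ref{Lemma-error}(3),
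at these two indices $2N_k|\theta_k|=O(\tau^{1-\beta/2})$, which is at most $1$.
\end{enumerate}
By uniqueness $\zeta=G\theta$, so \eqref{eq-Green} gives $\|\zeta\|_\omega\le\frac12\|\zeta\|_\omega+2e^{-\chi J}$.
Therefore $d(y,y')\le\K|\zeta_0|\le4\K e^{-\chi J}$.
\end{proof}

\defn{The map $\pi:\Sigma\to M$} Let $\pi(\un v)$ be the unique point $y$ such that $\bar d(f^n(y),v_n)\le q(v_n)$ for all $n\in\Z$.

\medskip
This point exists by part (1) and is unique by part (2). It therefore satisfies the stronger bound of part (1).
Its definition does not involve the points $x_n$.

\begin{corollary}\label{Cor-pi}
The map $\pi$ is H\"older continuous and satisfies $\pi\circ\sigma=f\circ\pi$. The set $\pi[\Sigma^\#]$ has full measure
for every $f$--adapted $\chi$--hyperbolic measure.
\end{corollary}

\begin{proof}
The identity follows from uniqueness. If $\un v$ and $\un v'$ agree on $[-J,J]$, then Proposition \ref{Prop-shadow}(2) gives
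$d(\pi(\un v),\pi(\un v'))\le4\K e^{-\chi J}$. As $M$ is bounded, $\pi$ is H\"older continuous.

For $x\in\NUH$, let $v_n$ be the class of $f^n(x)$. Then $\un v\in\Sigma$, and $\pi(\un v)=x$ by Lemma \ref{Lemma-alphabet}(1).
By Lemma \ref{Lemma-full}, $\mathscr A$ is a countable measurable partition of a set of full measure.
So $\un v\in\Sigma^\#$ for almost every $x$, by the Poincar\'e recurrence theorem.
\end{proof}

\section{The inverse problem}\label{Sec-inverse}

We now show that, for recurrent paths, the point $\pi(\un v)$ determines the sizes $q(v_n)$ up to a bounded factor.

\begin{theorem}[Inverse theorem]\label{Thm-inverse}
There is $K\ge1$, depending only on $a,\K,\beta,\chi$, such that if $\un v,\un v'\in\Sigma^\#$ and $\pi(\un v)=\pi(\un v')$,
then $q(v'_n)\le Kq(v_n)$ for all $n\in\Z$.
\end{theorem}

The proof compares $N_n$ with a quantity that is defined from the true orbit alone.

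\defn{The number $\mathcal N(y)$} Suppose that the full orbit of $y$ is defined. For $w\in T_yM$, consider the sequences
$w_n\in T_{f^n(y)}M$, $n\in\Z$, such that $w_n-df(w_{n-1})$ equals $w$ for $n=0$ and vanishes for $n\ne0$. Define
\[
\mathcal N(y):=\sup_{|w|=1}\ \inf_{(w_n)}\ \sum_{n\in\Z}e^{\chi|n|}|w_n|\ \in[0,\infty].
\]

\begin{lemma}\label{Lemma-intrinsic}
If $\un v\in\Sigma^\#$ and $y=\pi(\un v)$, then $\mathcal N(f^n(y))\asymp N_n$ for all $n\in\Z$.
\end{lemma}

\begin{proof}
Shifting $\un v$, it suffices to prove that $\mathcal N(y)\asymp N_0$. Let $\xi_n:=\psi_{x_n}^{-1}(f^n(y))$ and $E_n:=d(h_n)_{\xi_n}$.
Identify $T_{f^n(y)}M$ with $\R^2$ by $d(\psi_{x_n})_{\xi_n}$. This changes norms by a factor of at most $\K$, and turns $df$ into $\bar A_n+E_n$.
The condition in the definition of $\mathcal N(y)$ becomes
\begin{equation}\label{eq-perturbed}
L\zeta=Lg^{0,w}+E\zeta,\qquad\text{where }(E\zeta)_n:=E_{n-1}\zeta_{n-1}.
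\end{equation}
Let $\omega_n:=e^{\chi|n|}$, and consider the Banach space of sequences with $\|\zeta\|_\omega<\infty$. It contains $g^{0,w}$, and its elements are bounded.
By Lemma \ref{Lemma-error}(1) and Proposition \ref{Prop-Green}, on this space the operator $GE$ has norm at most $\frac12$,
and \eqref{eq-perturbed} is equivalent to $\zeta=g^{0,w}+GE\zeta$. So there is exactly one solution of finite norm, and
\[
\tfrac23\Gamma_0(w)\le\|\zeta\|_\omega\le2\Gamma_0(w).
\]
Hence $\mathcal N(y)\asymp\max_{|w|=1}\Gamma_0(w)$, and this is $\asymp N_0$ by Lemma \ref{Lemma-Green}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-inverse}]
Let $y_n:=f^n(\pi(\un v))$. Since $d(y_n,x_n)\le q_n$, we have $\delta(y_n)\asymp\delta(x_n)$. By Lemma \ref{Lemma-intrinsic},
\[
Q(v_n)=Q(x_n)\asymp\tau\big(\mathcal N(y_n)\delta(y_n)^{-c}\big)^{-4/\beta}.
\]
The right side is the same for $\un v'$. So $Q(v'_n)\le KQ(v_n)$ for all $n$, with $K$ as in the statement.

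Each edge is realized by a point of $\NUH$, so the recursions \eqref{eq-greedy} hold along $\un v$. Iterating the first one $J$ times gives
\[
q^s(v_n)=\min\Big\{\min_{0\le j<J}e^{\ve j}Q(v_{n+j}),\ e^{\ve J}q^s(v_{n+J})\Big\}.
\]
Let $J\to\infty$ through values for which $v_{n+J}$ is a fixed symbol. The last term tends to infinity, so
$q^s(v_n)=\inf_{j\ge0}e^{\ve j}Q(v_{n+j})$. The second recursion gives the analogous formula for $q^u$, and therefore
$q(v_n)=\inf_{j\in\Z}e^{\ve|j|}Q(v_{n+j})$. The same formula holds for $\un v'$, and the theorem follows.
\end{proof}

\defn{The relation $\sim$} For $v,v'\in\mathscr A$, write $v\sim v'$ if there are $\un v,\un v'\in\Sigma^\#$ with
$v_0=v$, $v'_0=v'$ and $\pi(\un v)=\pi(\un v')$. This relation is symmetric.

\begin{corollary}\label{Cor-Bowen}
The relation $\sim$ has the following properties.
\begin{enumerate}
\item[{\rm (B1)}] For every symbol $v$, the set $[v]:=\{v':v'\sim v\}$ is finite.
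\item[{\rm (B2)}] For $\un v,\un v'\in\Sigma^\#$, we have $\pi(\un v)=\pi(\un v')$ if and only if $v_n\sim v'_n$ for all $n\in\Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
As $K$ does not depend on $\tau$, we may assume that $6\K K^2\tau\le1$. Let $v\sim v'$. By Theorem \ref{Thm-inverse},
$K^{-1}\le q(v')/q(v)\le K$. By Proposition \ref{Prop-shadow}(1), applied to the common image of the two paths,
\[
d(x,x')\le2\K\big(q(v)^2+q(v')^2\big)\le4\K K^2q(v)^2\le q(v)\qquad\text{for all }x\in v,\ x'\in v'.
\]
Now (B1) follows from Lemma \ref{Lemma-alphabet}(2).

In (B2), the direct implication holds by the definition of $\sim$ and the identity $\pi\circ\sigma=f\circ\pi$.
Conversely, suppose that $v_n\sim v'_n$ for all $n$, and let $y=\pi(\un v')$. Then
\[
\bar d(f^n(y),v_n)\le2\K q(v'_n)^2+4\K K^2q(v_n)^2\le6\K K^2q(v_n)^2\le q(v_n)
\]
for all $n$, which means that $y=\pi(\un v)$.
\end{proof}

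\section{Symbolic dynamics}\label{Sec-symbolic}

\subsection{A finite-to-one Markov extension}

The last step is purely combinatorial.

\begin{proposition}\label{Prop-selection}
Let $\Sigma$ be any topological Markov shift, $\pi$ any map defined on $\Sigma$, and $\sim$ a symmetric relation on the symbols that
satisfies {\rm (B1)} and {\rm (B2)}. Then there are a topological Markov shift $\wh\Sigma$ and a map $\varpi:\wh\Sigma\to\Sigma$,
acting symbol by symbol, such that:
\begin{enumerate}[{\rm (1)}]
\item $(\pi\circ\varpi)[\wh\Sigma^\#]=\pi[\Sigma^\#]$.
\item $\pi\circ\varpi$ is finite-to-one on $\wh\Sigma^\#$.
\end{enumerate}
\end{proposition}

\begin{proof}
Order the symbols of $\Sigma$ by enumerating them. The symbols of $\wh\Sigma$ are the pairs $(v,S)$ with $v\in S\subset[v]$.
By (B1), there are finitely many of them for each $v$. Draw an edge $(v,S)\to(v',S')$ when:
\begin{enumerate}
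\item[(E1)] $S=\{b\in[v]:b\to b'\text{ for some }b'\in S'\}$.
\item[(E2)] $v'=\min\{b'\in S':v\to b'\}$.
\end{enumerate}
One should think of $S$ as the set of symbols from which the future of the coded point can be read.
Let $\varpi$ forget the sets. By (E2) it maps $\wh\Sigma$ into $\Sigma$, and it maps $\wh\Sigma^\#$ into $\Sigma^\#$.

\medskip\noindent
(1) Let $y\in\pi[\Sigma^\#]$ and $Y:=\{\un v\in\Sigma^\#:\pi(\un v)=y\}$. By (B1) and the pigeonhole principle, a path that is related
at every position to a recurrent path is itself recurrent. So (B2) gives
\begin{equation}\label{eq-fibre}
Y=\{\un w\in\Sigma:w_n\in[v_n]\text{ for all }n\}\qquad\text{for every }\un v\in Y.
\end{equation}
In particular $Y$ is compact. Also, if two elements of $Y$ agree at position $k$, then the path that follows the first up to $k$ and the second after $k$ is in $Y$.

Call $\un v\in Y$ {\em minimal at $k$} if
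\[
v_{k+1}=\min\{w_{k+1}:\un w\in Y,\ w_k=v_k\}.
\]
This condition involves only $v_k$ and $v_{k+1}$, so it is closed. By the splicing just described, any element of $Y$ can be made minimal at $k$
without changing its coordinates up to $k$. Doing so for $k=-J,\dots,J$ in turn gives an element that is minimal at all $|k|\le J$.
By compactness, some $\un v\in Y$ is minimal at every $k\in\Z$.

For this $\un v$, let $S_k$ be the set of first symbols $b_k$ of the infinite paths $b_k\to b_{k+1}\to\cdots$ with $b_n\in[v_n]$ for all $n\ge k$.
Then $v_k\in S_k\subset[v_k]$, and the pairs $(v_k,S_k)$ and $(v_{k+1},S_{k+1})$ satisfy (E1). To check (E2), note first that
$v_k\to v_{k+1}\in S_{k+1}$. Suppose that $v_k\to b_{k+1}\in S_{k+1}$, and take a path $(b_n)_{n>k}$ as in the definition of $S_{k+1}$.
By \eqref{eq-fibre}, the path $(\dots,v_{k-1},v_k,b_{k+1},b_{k+2},\dots)$ is in $Y$. So $v_{k+1}\le b_{k+1}$ by minimality.

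Thus $(v_n,S_n)_{n\in\Z}\in\wh\Sigma$. This path is recurrent, because $\un v$ is recurrent and only finitely many pairs lie above each symbol. Its image is $y$.

\medskip\noindent
(2) Let $(v_n,S_n)_n$ and $(v'_n,S'_n)_n$ be elements of $\wh\Sigma^\#$ with the same image. By (B2), $v_n\sim v'_n$ for all $n$.

\medskip\noindent
{\sc Claim:} If $k<l$, $v_k=v'_k$ and $(v_l,S_l)=(v'_l,S'_l)$, then the two paths agree on $[k,l]$.

\medskip
We have $v'_l\in S_l$. If $v'_{n+1}\in S_{n+1}$, then $v'_n\in S_n$ by (E1), since $v'_n\in[v_n]$ and $v'_n\to v'_{n+1}$.
So $v'_n\in S_n$ for all $n\le l$, and symmetrically $v_n\in S'_n$. Now suppose that $v_n=v'_n$ with $k\le n<l$.
Then $v_n\to v'_{n+1}\in S_{n+1}$, so $v_{n+1}\le v'_{n+1}$ by (E2). By symmetry $v_{n+1}=v'_{n+1}$.
By induction, $v_n=v'_n$ on $[k,l]$. Finally, (E1) gives $S_n=S'_n$ for $n=l-1,\dots,k$ in turn. The claim is proved.

\medskip
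Fix the first path, and let $b^-$ and $b^+$ be symbols that occur in $\un v$ at infinitely many negative and infinitely many positive times respectively. Put
\[
m:=\#[b^-]\cdot\#\{(w,S):w\in[b^+],\ w\in S\subset[w]\}<\infty .
\]
Suppose that $m+1$ distinct elements of $\wh\Sigma^\#$ have the image $\pi(\un v)$. Choose $k<l$ with $v_k=b^-$ and $v_l=b^+$, so far apart
that these elements are pairwise distinct on $[k,l]$. For each of them, the first coordinate at time $k$ and the pair at time $l$ take
one of $m$ possible joint values. Two of them take the same value, which contradicts the claim.
\end{proof}

\subsection{Proof of Theorem \ref{Thm-main}}

Fix $\tau$ small enough for all the statements above. By Corollary \ref{Cor-Bowen}, Proposition \ref{Prop-selection} applies to the coding $\pi:\Sigma\to M$.
Let $\wh\pi:=\pi\circ\varpi$. The map $\varpi$ is $1$--Lipschitz and commutes with the shifts. So by Corollary \ref{Cor-pi}, $\wh\pi$ is H\"older continuous and satisfies (1).
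Part (2) follows from Proposition \ref{Prop-selection}(1) and Corollary \ref{Cor-pi}. Part (3) is Proposition \ref{Prop-selection}(2). \qed

\begin{remark}\label{Rmk-compact}
The shift $\wh\Sigma$ is locally compact. Indeed, let $x\in v\in\mathscr A$. By (H3), \eqref{eq-bounds} and Lemma \ref{Lemma-alphabet}(1), the set
$f^{\pm1}(v)$ lies within distance $2\K q(v)^{3-\beta/4}\le q(f^{\pm1}(x))$ of $f^{\pm1}(x)$. Every neighbor $v'$ of $v$ in the graph meets one of these two sets,
and satisfies $q(v')\ge e^{-\ve}q(v)$. By Lemma \ref{Lemma-alphabet}(2), $v$ has finitely many neighbors. The same then holds for each pair $(v,S)$.
\end{remark}

\section*{Appendix A: Underlying assumptions}

We check that the assumptions (A1)--(A6) of \cite{LM} imply (H1)--(H4). Those assumptions are imposed on balls
$D_z=B(z,2\mathfrak r(z))$ with $\mathfrak r(z)>d(z,\D)^a$, and they involve a second exponent $b$ and a H\"older constant $\K$.
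Replace $a$ by $\max\{a,b\}$ and $\K$ by $\max\{\K,4\}$. Since $d(z,\D)<1$, this only weakens the bounds, and $U_z\subset D_z$.
We use (A1)--(A3) only for the exponential map at the center $z$.
\begin{enumerate}[$\circ$]
\item By (A1), the injectivity radius at $z$ is at least $2\mathfrak r(z)$. Moreover, for vectors in $T_zM$ of length at most $2\mathfrak r(z)$,
the Sasaki distance and the Euclidean distance agree up to a factor $2$.
\item By (A2), $\exp_z^{\pm1}$ are $2$--Lipschitz for the Sasaki distance. They are therefore $4$--Lipschitz for the Euclidean distance, which gives (H1).
\item By (A3), the two maps in (H2) are $d(z,\D)^{-a}$--Lipschitz, the first one for the Sasaki distance. This gives (H2).
\item Conditions (H3) and (H4) are (A5) and the first half of (A6), restricted to the smaller balls.
\end{enumerate}
Assumption (A4) and the second half of (A6) are not needed.

\end{document}
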